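\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\thr}[1]{\langle #1\rangle}

\title{Finding Stable Matchings\\ that are Robust to Several Simultaneous Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mai and Vazirani showed how to find a stable matching of least risk, i.e., least probability of becoming unstable, when one random upward shift is made in the preference lists. They asked what happens when several errors occur together.

We answer this question for $k$ arbitrarily correlated upward shifts. For $k\le 4$, one max-flow computation finds a stable matching whose risk is at most $k$ times the minimum. For $k\ge5$, it is NP-complete even to decide whether the minimum is zero. If errors never touch two lists on each side at once, the factor $k$ is achieved for every $k$. These factors are optimal under the Unique Games Conjecture, a proof of which was recently announced.

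The same algorithm applies when agents permute their lists in more general ways. For every hereditary domain of errors, we determine whether a constant factor is achievable and give a formula for the best factor. The formula is exact apart from one explicit family of domains, for which it is correct up to an additive 1.
\end{abstract}

\section{Introduction}

The stable matching problem of Gale and Shapley \cite{GS} takes the preference lists at face value, although in practice they may contain mistakes. Mai and Vazirani \cite{MV} modeled this by a noisy channel. An instance $A$ on $n$ boys and $n$ girls enters the channel, and a random \emph{outcome} $B$, in which some lists are permuted, leaves it. The input consists of $A$ and the possible outcomes $B$ with their probabilities $p_B$. Lists may be incomplete. Writing $\Mc_X$ for the set of stable matchings of an instance $X$, the \emph{risk} of $M\in\Mc_A$ is
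\[ \risk(M)=\sum_{B\,:\,M\notin\Mc_B}p_B , \]
and $M$ is \emph{robust} if its risk is minimum.

An \emph{upward shift} moves one entry of one list to a higher position, and a \emph{downward shift} moves it to a lower one. The main theorem of \cite{MV} treats channels that make one upward shift. It finds a robust stable matching in polynomial time, together with a partial order that generates all of them. That paper asks about downward shifts and about two or more simultaneous errors. Our first theorem answers both questions. UGC stands for Khot's Unique Games Conjecture \cite{Khot}, a proof of which is given in the recent preprint \cite{UG}.

\begin{theorem}\label{thm.shifts}
Suppose that every outcome is obtained from $A$ by at most $k$ upward shifts.
\begin{enumerate}
\item If $k\le4$, a stable matching of risk at most $k$ times the minimum can be found in polynomial time. The same holds for every $k$ if, in each outcome, one of the two sides has at most one changed list.
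\item For $k\ge2$ and $\epsilon>0$, factor $k-\epsilon$ is NP-hard under UGC, even if each outcome changes only one list.
\item For $k\ge5$, deciding whether some stable matching has risk zero is NP-complete. Hence no approximation factor is achievable unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
If downward shifts are also allowed, the same holds with $4$ and $5$ replaced by $3$ and $4$.
\end{theorem}

Thus the best factors for $k=1,2,3,4,5,\ldots$ upward shifts are $1,2,3,4,\infty,\ldots$\,. This is a special case of a classification of error domains, for which we need some terminology.

Fix an outcome $B$. An agent is \emph{changed} if its lists in $A$ and $B$ differ. Entry $u$ \emph{overtakes} entry $a$ at agent $v$ if $v$ ranks $a$ above $u$ in $A$ and $u$ above $a$ in $B$. The \emph{pattern} of a set of entries of a list is obtained by numbering them $1,2,\ldots$ from the top in $A$ and reading the numbers from the top in $B$. For example, a downward shift by two places creates the pattern $231$. A list is \emph{local} if it contains none of the patterns $231$, $312$, $321$. Equivalently, whenever one entry overtakes another, the two are adjacent in both $A$ and $B$.

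A \emph{comb} of size $r$ in a list consists of $2r$ distinct entries which $B$ ranks in the order
\[ u_1,\ a_1,\ u_2,\ a_2,\ \ldots,\ u_r,\ a_r , \]
while $A$ ranks $a_1,\ldots,a_r$ in this order and above all the $u_i$. Let $w_v$ be the largest size of a comb in the list of $v$. The \emph{width} of $B$ is $w(B)=\sum_v w_v$. A shift, the reversal of a segment, or any number of disjoint adjacent swaps in the list of $v$ gives $w_v=1$, and always $w_v\le n/2$.

We call $B$ \emph{wild} if each side has at least two changed agents and, in addition,
\begin{itemize}
\item some list contains $231$, or
\item the list of some agent is not local, and the opposite side has at least three changed agents.
\end{itemize}
Otherwise $B$ is \emph{tame}. A tame outcome is \emph{exceptional} if each side has exactly two changed agents and some list contains $321$. Let $\kappa(B)=w(B)+1$ if $B$ is exceptional, and $\kappa(B)=w(B)$ otherwise.

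These notions depend only on the \emph{shape} of $B$, which records for each side the multiset of patterns of its changed lists, taken whole. A (hereditary) \emph{domain} is a set of shapes closed under three operations: deleting an entry from a list, adding an entry that stays first or stays last, and exchanging the two sides. A list that becomes unchanged is dropped from the shape.

\begin{theorem}\label{thm.main}
Suppose that the shapes of all outcomes lie in a domain $\Dc$, and let $W\le\infty$ be the supremum of the widths in $\Dc$.
\begin{enumerate}
\item[(a)] If all shapes in $\Dc$ are tame, one can find in polynomial time, using one max-flow, a matching $\widehat M\in\Mc_A$ such that
\[ \risk(\widehat M)\le\sum_{B\,:\,M\notin\Mc_B}\kappa(B)\,p_B\qquad\text{for all }M\in\Mc_A. \]
If $W\le1$, or if the minimum risk is zero, the robust stable matchings form a sublattice, and the algorithm finds a partial order on $O(n^2)$ elements that generates it.
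\item[(b)] If $W\ge2$, finding a robust stable matching is NP-hard. Under UGC, so is approximating the minimum risk within $k-\epsilon$, for every integer $2\le k\le W$ and every $\epsilon>0$.
\item[(c)] If $\Dc$ contains a wild shape, deciding whether the minimum risk is zero is NP-complete.
\end{enumerate}
\end{theorem}

So, assuming UGC and $\mathrm P\ne\mathrm{NP}$, a constant factor is achievable exactly when $\Dc$ is tame and $W$ is finite. For such a domain with $W\geq 1$ the best factor is $W$, unless $\Dc$ has an exceptional shape of width $W$. In that case we only show that it lies between $W$ and $W+1$.

\subsection{Overview of results and technical ideas}

Stable matchings correspond to closed sets $S$ of rotations. For one upward shift, \cite{MV} shows that stability in $B$ is a single implication of the form $\rho\in S\Rightarrow\rho'\in S$, so the risk is a cut function. With several errors two difficulties arise. Stability in $B$ need not be expressible by implications at all. When it is, one matching can violate many of them, so counting violations overestimates the risk badly.

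In Section~\ref{sec.structure} we associate a bipartite graph $H_B$ with each tame outcome. Its edges are implications, and together they describe $\Mc_A\cap\Mc_B$ exactly (Lemma~\ref{lem.exact}). We charge a matching the size of a \emph{minimum vertex cover} of the edges it violates. The cover vertices needed at one agent form a comb in its list, and this bounds the charge by $\kappa(B)$ (Theorem~\ref{thm.cover}). Bipartite vertex cover is itself a cut problem, so a single minimum cut chooses the matching and all the covers at once (Section~\ref{sec.alg}).

Section~\ref{sec.hard} gives the lower bounds. Combs of total size $k$ let one outcome test $k$ implications, which suffices to encode the deletion of all $k$-vertex paths from an acyclic digraph. A wild shape lets an outcome test a clause with three literals.

\subsection{Related work}

Gangam, Mai, Raju and Vazirani \cite{GMRV22} let one agent permute its list arbitrarily, and decide in polynomial time whether risk zero is achievable. They leave the probabilistic problem open; Theorem~\ref{thm.main} gives its approximability for every such domain of bounded width. In \cite{GMRV26} the same authors show that $\Mc_A\cap\Mc_B$ is a sublattice if one side has at most one changed agent, and that this can fail with two on each side. Our notion of tameness refines this boundary, and Lemma~\ref{lem.kernel} is a local form of the phenomenon behind it. They leave open the construction of the partial order when one boy and any number of girls change, which Theorem~\ref{thm.main}(a) provides.

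For unrelated instances, Miyazaki and Okamoto \cite{MO} show that deciding whether a common stable matching exists is NP-complete, and Aziz et al.\ \cite{Aziz} show that maximizing the probability of stability is NP-hard. Chen, Skowron and Sorge \cite{CSS} use constraints on pairs of rotations to find a matching that survives \emph{every} set of $d$ swaps. Faenza, Foussoul and He \cite{FFH} characterize the objectives that are cut functions on rotations.

The use of a max-flow on the rotation poset, and of its residual graph to represent all optima, is taken from \cite{MV}; the latter rests on Picard and Queyranne \cite{PQ}. Our reductions enforce implications by pairs that are never matched, a device that goes back to Irving and Leather \cite{IL}. The gap in Theorem~\ref{thm.main}(b) comes from Svensson \cite{Sv}.

\section{Preliminaries}

\subsection{The stable matching problem}

Each agent strictly ranks some agents of the other side. Acceptability is mutual and is the same in $A$ and in all outcomes. We end every list with a symbol $\varnothing$, which stands for being unmatched and never moves. The partner of $v$ in $M$ is $M(v)$. We write $a>_v u$ if $v$ prefers $a$ to $u$ in $A$, and $a>^B_v u$ if it does so in $B$; the subscript is dropped when it is clear. An acceptable pair \emph{blocks} $M$ if its members prefer each other to their partners, and $M$ is \emph{stable} if no pair blocks it. A \emph{stable pair} is a pair that belongs to some stable matching.

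\begin{lemma}[\cite{GI}, Sections 1.3 and 1.4]\label{lem.opp}
All stable matchings of an instance match the same agents. If $uv$ is a stable pair and $M$ is a stable matching not containing it, then exactly one of $u,v$ prefers its partner in $M$ to the other member of the pair.
\end{lemma}

\subsection{The rotation poset}

The set $\Mc_A$ forms a distributive lattice $\Lc_A$. It is isomorphic to the lattice of closed sets (sets containing all predecessors of their elements) of the \emph{rotation poset} $\Pi$. This poset has $O(n^2)$ elements, and both it and the stable pairs can be computed in polynomial time. The matching of a closed set is obtained by applying its rotations to the boy-optimal matching. The rotations that move a given agent form a chain, and they move boys down their lists and girls up theirs \cite[Chapters 2 and 3]{GI}. We add an element $s$ that lies in every closed set and an element $t$ that lies in none.

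For an entry $a$ in the list of $v$, say that the \emph{threshold} $\thr{v,a}$ \emph{holds} in $M\in\Mc_A$ if $M(v)\le_v a$. The facts above give the following.

\begin{lemma}\label{lem.thr}
For each threshold $\theta$ one can compute $\rho(\theta)\in\Pi\cup\{s,t\}$ with the following property. In the matching of a closed set $S$, a boy's threshold $\theta$ holds iff $\rho(\theta)\in S$, and a girl's threshold $\theta$ holds iff $\rho(\theta)\notin S$.
\end{lemma}

\section{Structural Results}\label{sec.structure}

Throughout this section $B$ is a fixed tame outcome.

\subsection{Reversals of preference propagate}

Start with the set $K$ of pairs that are stable pairs of both $A$ and $B$, and write $K(v)=\{u: uv\in K\}$. As long as possible, delete from $K$ a pair $va$ for which there is $u\in K(v)$ such that
\begin{itemize}
\item $u$ overtakes $a$ at $v$, but no member of $K(u)$ overtakes $v$ at $u$; or
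\item $a$ overtakes $u$ at $v$, but $v$ overtakes no member of $K(u)$ at $u$.
\end{itemize}
From now on $K$ is the final set. A \emph{reversal at $v$} consists of two members of $K(v)$, one of which overtakes the other at $v$.

\begin{lemma}\label{lem.kernel}
\begin{enumerate}
\item[(i)] Every $N\in\Mc_A\cap\Mc_B$ is contained in $K$.
\item[(ii)] If $a,u\in K(v)$ and $u$ overtakes $a$ at $v$, then a member of $K(u)$ overtakes $v$ at $u$.
\item[(iii)] Both members of a reversal are changed agents. If there is a reversal, each side has at least two changed agents.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $N\subseteq K$. Suppose this still holds, and let $va\in N$ and $u\in K(v)\setminus\{a\}$. Then $u$ is matched in $N$, and $c=N(u)\in K(u)$. By Lemma~\ref{lem.opp}, in each of $A$ and $B$, agent $v$ prefers $a$ to $u$ iff $u$ prefers $v$ to $c$. So if $u$ overtakes $a$ then $c$ overtakes $v$, and if $a$ overtakes $u$ then $v$ overtakes $c$. Hence $va$ is not deleted, proving (i).

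Part (ii) holds because $va$ cannot be deleted, and it shows that $u$ is changed. Since $vu$ cannot be deleted, $v$ overtakes some entry at $a$, so $a$ is changed. By (ii) there is also a reversal at $u$, and its members are two changed agents on the side of $v$.
\end{proof}

\subsection{A bipartite graph describes $\Mc_A\cap\Mc_B$}

An entry $d$ is \emph{demoted} at $v$ if $d\notin K(v)$ and some member of $K(v)$ overtakes $d$. We will often use the following restatement.
\begin{equation}\label{eq.star}
\text{An entry that is not demoted, but is overtaken by a member of $K(v)$, lies in $K(v)$.}\tag{$*$}
\end{equation}
For an agent $u$ on the list of $v$, consider the entries $a$ that are not demoted and satisfy $u>^B_v a$. One of them is $\varnothing$. Let $\tau_v(u)$ be the one that is highest in $A$.

The bipartite graph $H_B$ has the boys' thresholds on one side and the girls' thresholds on the other. It has two kinds of edges:
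\begin{itemize}
\item for each acceptable pair $bg$, a \emph{pair edge} joining $\thr{b,\tau_b(g)}$ and $\thr{g,\tau_g(b)}$;
\item for each entry $d$ demoted at an agent $v$, a \emph{demotion edge} joining $\thr{v,d}$ and $\thr{d,v}$.
\end{itemize}
An edge is \emph{violated} by $M\in\Mc_A$ if both its ends hold in $M$. Since $M$ is stable in $A$, the demotion edge of $d$ at $v$ is violated iff $M(v)=d$.

\begin{lemma}\label{lem.exact}
A matching $M\in\Mc_A$ is stable in $B$ iff it violates no edge of $H_B$.
\end{lemma}

\begin{proof}
Suppose $bg$ blocks $M$ in $B$. If $M(b)$ is demoted at $b$, or $M(g)$ at $g$, then a demotion edge is violated. Otherwise $M(b)\le\tau_b(g)$ and $M(g)\le\tau_g(b)$, so the pair edge of $bg$ is violated.

Conversely, let $M\in\Mc_A\cap\Mc_B$. Since $M\subseteq K$, no demotion edge is violated. Suppose the pair edge of $bg$ is violated, and put $a=\tau_g(b)$ and $c=\tau_b(g)$. Then
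\[ M(g)\le_g a,\qquad b>^B_g a,\qquad M(b)\le_b c,\qquad g>^B_b c. \]
We show that $B$ is wild, which is a contradiction.

\emph{Case 1: $bg\in M$.} Then $g\in K(b)$ overtakes $c$ at $b$, and $b\in K(g)$ overtakes $a$ at $g$. By \eqref{eq.star} both are reversals. By Lemma~\ref{lem.kernel}(ii) applied at $g$, some $c'\in K(b)$ overtakes $g$ at $b$. The entries $c,g,c'$ form the pattern $321$ at $b$. By Lemma~\ref{lem.kernel}(iii) all three are changed, and so are at least two boys. Hence $B$ is wild.

\emph{Case 2: $bg\notin M$.} Since $bg$ does not block $M$ in $B$, we may assume by symmetry that $M(g)>^B_g b>^B_g a$. Then $M(g)$ overtakes $a$, and the list of $g$ is not local. By \eqref{eq.star}, $M(g)$ and $a$ form a reversal. So both are changed, and so are at least two girls. If $b$ is changed too, there are three changed boys and $B$ is wild. If $b$ is unchanged, then $g>_b c\ge_b M(b)$, and stability in $A$ gives $M(g)>_g b$. Now $a>_g M(g)>_g b$, so these entries form the pattern $231$, and again $B$ is wild.
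\end{proof}

\subsection{The violated edges have a small vertex cover}

Fix $M\in\Mc_A$. Every acceptable pair has a member $v$ whose other member $u$ satisfies $u\le_v M(v)$. \emph{Assign} each violated pair edge to such a $v$. Its end at $v$ is then $\thr{v,a}$ for some $a$ in
\[ T_v=\{\tau_v(u)\ :\ u\le_v M(v)\le_v\tau_v(u)\}. \]
Let $C_v$ consist of the thresholds $\thr{v,a}$ with $a\in T_v$, together with $\thr{v,M(v)}$ if $M(v)$ is demoted at $v$. Then $\bigcup_v C_v$ covers all violated edges. Say that $v$ is \emph{trapped} if, in $A$, the entry $M(v)$ lies strictly between the two members of a reversal at $v$.

\begin{lemma}\label{lem.comb}
Always $|T_v|\le w_v$. If $v$ is not trapped, then $|C_v|\le w_v$.
\end{lemma}

\begin{proof}
Let $T_v=\{a_1>\dots>a_r\}$, and choose $u_i\le M(v)$ with $\tau_v(u_i)=a_i$. By definition $u_i>^B a_i$. For $i<r$, the entry $a_i$ is not demoted and $a_i>\tau_v(u_{i+1})\ge u_{i+1}$. The definition of $\tau_v$ therefore forces $a_i>^B u_{i+1}$. So $B$ ranks $u_1,a_1,\ldots,u_r,a_r$ strictly in this order, and in particular they are distinct. As $u_i\le M(v)\le a_r$ for all $i$, they form a comb. Hence $r\le w_v$.

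Now suppose $d=M(v)$ is demoted, and let $u\in K(v)$ overtake it. If $r\ge1$ then $a_r>d>u$. If $r=0$ or $a_r>^B u$, appending $u,d$ gives a comb of size $r+1=|C_v|$. Otherwise $u$ overtakes $a_r$. By \eqref{eq.star} they form a reversal, so $v$ is trapped.
\end{proof}

If one side has at most one changed agent, there are no reversals, and we already have a cover of size $w(B)$. It remains to deal with trapped agents.

\begin{lemma}\label{lem.trapped}
If some agent is trapped, then each side has exactly two changed agents.
\end{lemma}

\begin{proof}
Say girl $g$ is trapped. Each side has at least two changed agents, and the list of $g$ is not local. As $B$ is tame, exactly two boys are changed. Suppose at least three girls are changed. Then the lists of all boys are local.

Let $\Gamma$ be the set of girls at whom there is a reversal. At $h\in\Gamma$ the reversal consists of the two changed boys; call them $\mathrm{hi}(h)>_h\mathrm{lo}(h)$. Let $b=\mathrm{lo}(h)$. By Lemma~\ref{lem.kernel}(ii), some $h^+\in K(b)$ overtakes $h$ at $b$. By locality, $h^+$ directly follows $h$ on the list of $b$ in $A$. By Lemma~\ref{lem.kernel}(ii) again, $h^+\in\Gamma$ and $\mathrm{hi}(h^+)=b$. So $h^+$ determines $b$ and then $h$, and $h\mapsto h^+$ is a permutation of $\Gamma$.

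If $M(h)>\mathrm{lo}(h)$, then $M(b)<h$ by Lemma~\ref{lem.opp}. Thus $M(b)\le h^+$, and by stability $M(h^+)\ge\mathrm{hi}(h^+)>\mathrm{lo}(h^+)$. Starting from $g$ and following the permutation back to $g$, we get $M(g)\ge\mathrm{hi}(g)$. This contradicts the assumption that $g$ is trapped.
\end{proof}

Suppose then that each side has exactly two changed agents and that there is a reversal. Applying Lemma~\ref{lem.kernel}(ii) and (iii) repeatedly, we can name the changed agents $v_0,v_1,v_2,v_3$, with indices modulo 4, so that $v_iv_{i+1}\in K$ and $v_{i+1}$ overtakes $v_{i-1}$ at $v_i$. There are no other reversals. Thus $v_i$ is trapped iff $v_{i-1}>M(v_i)>v_{i+1}$. Call $v_i$ \emph{low} if $M(v_i)<v_{i-1}$.

In this situation we \emph{modify} $H_B$. For each $i$, delete the demotion edges of the entries $d$ at $v_i$ with $v_{i-1}>d>v_{i+1}$. Add a new vertex on each side, which holds when at least one of the two changed agents of that side is low. Each new vertex is a disjunction of two thresholds. Join the two by a \emph{special edge}.

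Let $h_B(M)$ be the minimum size of a vertex cover of the edges violated by $M$ in $H_B$, after this modification if it applies.

\begin{theorem}\label{thm.cover}
Let $B$ be tame and $M\in\Mc_A$. If $M\in\Mc_B$ then $h_B(M)=0$. Otherwise $1\le h_B(M)\le\kappa(B)$.
\end{theorem}

\begin{proof}
If $H_B$ is not modified, this follows from Lemmas \ref{lem.exact}, \ref{lem.comb} and \ref{lem.trapped}. Assume that it is modified.

By Lemma~\ref{lem.opp}, $v_{i+1}$ is low iff $M(v_i)>v_{i+1}$. So $v_i$ is trapped iff $v_i$ and $v_{i+1}$ are both low. Any changed boy and changed girl are consecutive in the cyclic order. Hence the special edge is violated iff some agent is trapped.

A matching that violates a deleted edge traps an agent, so it violates the special edge. A matching $M\in\Mc_B$ traps nobody. Indeed, if $v_i$ were trapped, $M(v_i)\in K(v_i)$ would form a reversal with $v_{i-1}$ or with $v_{i+1}$. So Lemma~\ref{lem.exact} remains true, and only the upper bound is left to prove.

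If nobody is trapped, Lemma~\ref{lem.comb} gives $h_B(M)\le w(B)$. Otherwise take $C_v$ for each $v$ that is not trapped, the thresholds $\thr{v,a}$ with $a\in T_v$ for each trapped $v$, and one end of the special edge. This is a cover of size at most $w(B)+1$, which suffices if $B$ is exceptional.

Assume that $B$ is not exceptional. Then no list contains $231$ or $321$, which means that no entry of a list is overtaken by two entries. We will find a trapped agent $v$ to which no pair edge is assigned. Its thresholds can be left out of the cover, and since $w_v\ge1$ the bound $w(B)$ follows.

First, two consecutive agents are trapped. Say $v_0$ is trapped, so that $M(v_1)<v_0$ and $M(v_3)>v_0$. If neither $v_1$ nor $v_3$ is trapped, then $M(v_1)\le v_2$ and $M(v_3)\ge v_2$. Lemma~\ref{lem.opp} gives $v_1\le M(v_2)\le v_3$, contrary to $v_1>_{v_2}v_3$. So, after renumbering, $v_0$ and $v_1$ are both trapped.

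Suppose the pair edge of $uv_0$ is violated and assigned to $v_0$. Put $d=M(v_0)$ and $a=\tau_{v_0}(u)$. On the list of $v_0$ we have $u\le d\le a$, and $u$ overtakes $a$. Only $v_1$ overtakes $v_3$, so $v_1>^B v_3>^B d$, and $v_1$ overtakes $d$. If $u=d$, then both $d$ and $v_1$ overtake $a$, which is impossible. So $u<d$. Only $u$ overtakes $a$, so $u>^B a\ge^B d$. Thus $u$ overtakes $d$, and $u=v_1$.

Finally let $c=\tau_{v_1}(v_0)$. On the list of $v_1$ we have $c\ge M(v_1)>v_2$ and $v_2>^B v_0>^B c$. So $v_2$ overtakes $c$, and by \eqref{eq.star} they form a reversal at $v_1$. This is impossible, since $c\ne v_0$.
\end{proof}

\section{Efficient Algorithm for Tame Errors}\label{sec.alg}

Let $\Phi(M)=\sum_B p_B\,h_B(M)$. If $\widehat M$ minimizes $\Phi$ over $\Mc_A$, then Theorem~\ref{thm.cover} gives, for all $M\in\Mc_A$,
\[ \risk(\widehat M)\le\Phi(\widehat M)\le\Phi(M)\le\sum_{B\,:\,M\notin\Mc_B}\kappa(B)\,p_B . \]

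To minimize $\Phi$ we build a network with source $s$ and sink $t$. Start with the nodes $\Pi\cup\{s,t\}$ and an arc of infinite capacity from each rotation to each rotation preceding it. Then, separately for each outcome $B$, add:
\begin{itemize}
\item for each vertex $x$ of $H_B$, two nodes $x',x''$ and an arc $(x',x'')$ of capacity $p_B$;
\item for each vertex $x$ on the boys' side, an infinite arc $(\rho(\theta),x')$ for each of the one or two thresholds $\theta$ that make up $x$;
\item for each vertex $y$ on the girls' side, an infinite arc $(y'',\rho(\theta))$ for each threshold $\theta$ of $y$;
\item for each edge $xy$ of $H_B$, with $x$ on the boys' side, an infinite arc $(x'',y')$.
\end{itemize}
The network has $O(n^2)$ nodes per outcome and is built in polynomial time.

\begin{lemma}\label{lem.cut}
The source side of a finite cut meets $\Pi\cup\{s,t\}$ in a closed set. The least capacity of a cut whose source side meets it in a given closed set $S$ is $\Phi(M)$, where $M$ is the matching of $S$.
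\end{lemma}

\begin{proof}
The first claim is ensured by the arcs between rotations. Once $S$ is fixed, the nodes of different outcomes can be placed independently. Consider the paths from $S$ to $(\Pi\cup\{t\})\setminus S$ whose inner nodes belong to $B$. They have the form $\rho,x',x'',y',y'',\rho'$, and by Lemma~\ref{lem.thr} such a path exists exactly when $xy$ is an edge violated by $M$. So a set of finite arcs meets all these paths iff the corresponding vertices cover the violated edges. The least capacity of such a set is $p_B\,h_B(M)$.
\end{proof}

Hence one max-flow yields $\widehat M$, which proves the first statement of Theorem~\ref{thm.main}(a).

\subsection{Succinct representation of the optimal solutions}

The source sides of minimum cuts are the node sets that contain $s$, avoid $t$, and are left by no arc of the residual graph of a maximum flow \cite{PQ}. It follows that $S\subseteq\Pi\cup\{s\}$ with $s\in S$ gives a minimizer of $\Phi$ iff it contains every element of $\Pi\cup\{t\}$ reachable from it in the residual graph. For sufficiency, take as source side all nodes reachable from $S$. These sets are closed under union and intersection, so the minimizers form a sublattice of $\Lc_A$.

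Rotations reachable from $s$ lie in all these sets, and rotations that reach $t$ lie in none. Group the remaining rotations by mutual reachability, and let one group precede another if it is reachable from it. The result is a partial order on $O(n^2)$ elements whose closed sets correspond to the minimizers.

If $W\le1$, then $\Phi=\risk$. If the minimum risk is zero, then $\Phi$ and $\risk$ are both minimized exactly on their common zero set. In both cases the minimizers of $\Phi$ are the robust stable matchings. This completes the proof of Theorem~\ref{thm.main}(a).

\section{Matching Lower Bounds}\label{sec.hard}

\subsection{Counters and links}

A \emph{counter} of size $m$ has boys $b_i$ and girls $g_i$, for $i\in\mathbb Z_m$. The pair $b_ig_{i+j}$, where $0\le j<m$, has \emph{offset} $j$. Boys prefer smaller offsets and girls prefer larger ones. \emph{State} $j$ is the matching formed by the pairs of offset $j$, and it is clearly stable.

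There are no other stable matchings. In a stable matching, which must be perfect, let $b_i$ have the largest offset $j$, and suppose $j\ge1$. He prefers $g_{i+j-1}$ to his partner, so her offset exceeds $j-1$. Hence $b_{i-1}$ has offset $j$ too, and by induction all boys do.

We use the same letter for a counter and its state. A \emph{bit} is a counter of size 2. A \emph{link} is an acceptable pair whose members lie in different gadgets. For counters $X$ and $Y$, the link $[X\ge i\Rightarrow Y\ge j]$ joins a boy of $X$ and a girl of $Y$. He ranks her above exactly his partners of states $\ge i$, and she ranks him above exactly her partners of states $<j$. It blocks a combination of states iff the implication fails.

Our instances have incomplete lists and perfect stable matchings. The results also hold for complete lists: append the missing entries at the ends of all lists, in $A$ and in every outcome. By Lemma~\ref{lem.opp} no appended pair is a stable pair of $A$, and none blocks a perfect matching of the original instance.

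\subsection{The width cannot be beaten}

In \emph{DAG Vertex Deletion} with parameter $k$, we are given an acyclic digraph $G=(V,E)$. We seek a smallest \emph{deletion set}, i.e., a set $F\subseteq V$ that meets all directed paths on $k$ vertices.

\begin{theorem}[Svensson \cite{Sv}]\label{thm.sv}
Under UGC, for every $k\ge2$ and $\epsilon>0$, this problem is NP-hard to approximate within $k-\epsilon$.
\end{theorem}

\begin{proposition}\label{prop.dvd}
Let $2\le k\le W$. From $G$ one can construct in polynomial time an instance $A$ and outcomes $B_q$, $q\in V$, with shapes in $\Dc$, such that:
\begin{enumerate}
\item[(i)] for every $M\in\Mc_A$, the set $\{q: M\notin\Mc_{B_q}\}$ is a deletion set;
\item[(ii)] for every deletion set $F$, some $M\in\Mc_A$ is stable in all $B_q$ with $q\notin F$.
\end{enumerate}
\end{proposition}

\begin{proof}
By deleting entries we get a shape in $\Dc$ whose lists are combs with sizes summing to $k$. Split $\{1,\ldots,k\}$ into intervals of these sizes, one for each comb.

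For each $q\in V$ and $1\le j\le k$, create bits $x_{q,j}$ and $y_{q,j}$. Create also two counters $P,Q$ of size 1. For all $q$ add the links $[P\ge0\Rightarrow x_{q,1}\ge1]$ and $[y_{q,k}\ge1\Rightarrow Q\ge1]$, which force $x_{q,1}=1$ and $y_{q,k}=0$. For each arc $(q,q')$ and each $j<k$, add $[y_{q,j}\ge1\Rightarrow x_{q',j+1}\ge1]$.

For each $q$ and each comb, with interval $\{o+1,\ldots,o+r\}$, create a counter $Z$ of size $r+1$. We want outcome $B_q$ to test the implications
\begin{equation}\label{eq.chain}
x_{q,o+j}=1\ \Rightarrow\ Z\ge j\qquad\text{and}\qquad Z\ge j\ \Rightarrow\ y_{q,o+j}=1\qquad(1\le j\le r).
\end{equation}
\begin{itemize}
\item If the comb is on the girls' side, add the right-hand implications as links. Pick a girl $v$ of $Z$, with list $a_0>a_1>\dots>a_r$. For $1\le i\le r$, link her to a boy $u_i$ of $x_{q,o+r+1-i}$, who ranks her between his two partners.
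\item If the comb is on the boys' side, add the left-hand implications as links. Pick a boy $v$ of $Z$, with list $a_0>a_1>\dots>a_r$. For $1\le i\le r$, link him to a girl $u_i$ of $y_{q,o+i}$, who ranks him between her two partners.
\end{itemize}
In both cases $v$ has no other links. In $A$, it ranks the $u_i$ below $a_r$, in the order prescribed by the comb, so these links block no combination of states. In $B_q$ its list becomes $a_0,u_1,a_1,\ldots,u_r,a_r$. A girl $v$ then prefers $u_i$ to her partner iff $Z<r+1-i$, and a boy $v$ does so iff $Z\ge i$. So in $B_q$ the links at $v$ enforce exactly the missing half of \eqref{eq.chain}. Outcome $B_q$ makes this change for all combs of $q$, and its shape is in $\Dc$.

We prove (ii) first. Set $x_{q,j}=1$ iff some path on $j$ vertices ends at $q$ and has its first $j-1$ vertices outside $F$. For $q\notin F$, set $y_{q,j}=x_{q,j}$, and let each counter $Z$ of $q$ equal the number of $j$ in its interval with $x_{q,j}=1$. Since $x_{q,j}$ is nonincreasing in $j$, all of \eqref{eq.chain} holds. For $q\in F$, set all $y_{q,j}=0$, and put $Z=0$ for girls' combs and $Z=r$ for boys' combs. As $F$ is a deletion set, $y_{q,k}=0$ for all $q$. No link blocks in $A$, or in $B_q$ for $q\notin F$.

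For (i), note that taking $F=V$ above gives a perfect stable matching. So every $M\in\Mc_A$ is perfect. Direct each link from its boy's counter to its girl's counter. The resulting digraph on counters is acyclic because $G$ is. Each counter has as many boys as girls, so $M$ uses equally many links into it and out of it. Therefore $M$ uses no link, and it is a combination of states.

If $M\in\Mc_{B_q}$, then \eqref{eq.chain} gives $x_{q,j}\le y_{q,j}$ for all $j$. Along a path $q_1,\ldots,q_k$ of such vertices we would get
$1=x_{q_1,1}\le y_{q_1,1}\le x_{q_2,2}\le\dots\le y_{q_k,k}=0$,
a contradiction.
\end{proof}

Give each $B_q$ probability $1/|V|$. The minimum risk is then the minimum size of a deletion set divided by $|V|$, and approximation factors carry over. For $k=2$, the deletion sets of an acyclically oriented graph are its vertex covers, so the exact problem is NP-hard. Together with Theorem~\ref{thm.sv}, this proves Theorem~\ref{thm.main}(b).

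{\bf Remark.} For $k=2$ the largest probability of \emph{stability} in this construction is the independence number divided by $|V|$. By \cite{Zu}, it is NP-hard to approximate within $|V|^{1-\epsilon}$. This is why our guarantees are stated for the risk.

\subsection{Wild errors admit no approximation}

We now prove Theorem~\ref{thm.main}(c). Membership in NP is clear. Start from a wild shape, delete entries, and exchange sides if necessary. We obtain a shape in $\Dc$ in which one girl has a pattern $\sigma\in\{231,312,321\}$ and a second girl and two boys have the pattern $21$. If $\sigma\ne231$, a third boy also has the pattern $21$. The domain also contains a single adjacent swap, and the mirror images of these shapes.

We reduce from satisfiability of formulas whose clauses have the forms
\[ \bar x\vee\bar z\vee y,\qquad \bar x\vee\bar z,\qquad x\vee z\vee\bar y,\qquad x\vee z. \]
This is NP-hard. Indeed, a 3SAT clause $x\vee z\vee y$ can be replaced by $(x\vee z\vee\bar f)\wedge(f\vee y)$ with a new variable $f$, and an all-negative clause can be treated likewise.

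Create a bit for each variable. For each clause of the first two forms, create a private bit $z'$ and the following gadget, where $i\in\{1,2\}$ is read modulo 2:
\[
\begin{array}{ll}
b_i:\ g_i>g_{i+1}>h_i\qquad\qquad & g_i:\ c_i>b_{i+1}>b_i\\
c_i:\ h_i>g_i & h_i:\ b_i>c_i .
\end{array}
\]
Its stable matchings are the states $Z=0,1,2$, given respectively by
\[ \{b_ig_i,\ c_ih_i\}_{i=1,2},\qquad\{b_ig_{i+1},\ c_ih_i\}_{i=1,2},\qquad\{b_ih_i,\ c_ig_i\}_{i=1,2}. \]
The only other perfect matchings contain $b_ih_i$ and $b_{i+1}g_{i+1}$ for some $i$, and $b_ig_{i+1}$ blocks them. The three states remain stable if each $b_i$ exchanges $g_1$ with $g_2$ and each $g_i$ exchanges $b_1$ with $b_2$, since this only interchanges the roles of states 0 and 1.

We give the clause four outcomes, each of which is fatal in exactly one situation.
\begin{enumerate}
\item A boy of $x$ ranks $g_2$ between his two partners, and she ranks him last. In the outcome she moves him up one place. This destroys stability iff $x=1$ and $Z=0$.
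\item A boy of $z$ is linked in the same way to a girl of $z'$, who moves him up one place. This destroys stability iff $z=1$ and $z'=0$.
\item A girl of $y$ ranks $c_1$ between her two partners, and he ranks her last. In the outcome he moves her up one place. This destroys stability iff $Z=2$ and $y=0$. If the clause has no $y$, the outcome instead swaps the two entries of $h_1$, and $c_1h_1$ blocks iff $Z=2$.
\item A boy $u$ of $z'$ is linked to $g_1$. In the outcome, $b_1$ and $b_2$ swap their first two entries, $g_2$ swaps $b_1$ and $b_2$, the list of $g_1$ is $c_1,b_1,u,b_2$, and $u$ ranks $g_1$ between his two partners. Only $ug_1$ can block, and it does so iff $Z=1$ and $z'=1$.

In $A$, the list of $g_1$ is
\[ c_1,b_2,b_1,u\ \ (\sigma=231),\qquad c_1,u,b_2,b_1\ \ (\sigma=312),\qquad c_1,b_2,u,b_1\ \ (\sigma=321). \]
If $\sigma=231$, then $u$ is unchanged. Otherwise he ranks $g_1$ last in $A$, and he is the third changed boy.
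\end{enumerate}
All four shapes are in $\Dc$. If $x=z=1$, surviving the four outcomes forces $z'=1$, then $Z=2$, and then $y=1$; it is impossible if the clause has no $y$. Conversely, if the clause is satisfied, take $z'=z$, and take $Z=0$ if $x=0$ and $Z=1+z$ if $x=1$. All four outcomes are then survived.

For clauses of the last two forms, use the same construction with boys and girls exchanged. This interchanges the two states of each bit, and so negates all literals.

It remains to check that $\Mc_A$ consists exactly of the combinations of states. In $A$, each link is last on one of its two lists and first on neither. So every combination of states is stable. Suppose the link $bg$ is last on the list of $g$. There is a combination of states that gives every boy his first choice. In it, both $b$ and $g$ prefer their partners to each other, so $bg$ is not a stable pair by Lemma~\ref{lem.opp}. Links that are last on a boy's list are handled symmetrically. Hence no stable matching uses a link.

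With the uniform distribution on all the outcomes, the minimum risk is therefore zero iff the formula is satisfiable. This completes the proof of Theorem~\ref{thm.main}.

\subsection{The bounds for $k$ shifts}

\begin{proof}[Proof of Theorem~\ref{thm.shifts}]
The shapes produced by at most $k$ upward shifts form a domain. So do those produced by at most $k$ shifts of either kind, and both remain domains if we allow only one changed list. In a comb, the pairs $\{u_i,a_i\}$ are disjoint and each changes its order, so each contains a shifted entry. Hence $k$ shifts give width at most $k$.

An outcome in which one side has at most one changed list is tame and not exceptional. This covers all outcomes with at most three shifts. Any other outcome with four upward shifts makes one upward shift in each of two lists per side. Such lists contain neither $231$ nor $321$, so this outcome too is tame and not exceptional. Part 1 follows from Theorem~\ref{thm.main}(a).

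A comb of size $k$ is produced by $k$ upward shifts in one list, so part 2 follows from Theorem~\ref{thm.main}(b).

The shape with patterns $231,21$ on one side and $21,21$ on the other is wild. It is produced by five upward shifts, each by one place, or by one downward and three upward shifts. Part 3 follows from Theorem~\ref{thm.main}(c).
\end{proof}

\section{Discussion}

Two separate features of a channel govern the difficulty of finding a robust stable matching. Tameness decides whether stability in an outcome can always be expressed by implications between rotations. Width decides how much is lost by paying for these implications with a cut. The algorithm need not know the domain. If wild outcomes have total probability $\delta$, one can ignore them and add at most $\delta$ to the bound on the risk.

Two questions remain. We have not determined the exact factor, between $W$ and $W+1$, for tame domains with an exceptional shape of maximum width. For tame domains of unbounded width, we have not determined how the best factor grows with $n$. For example, when one list is permuted arbitrarily, our algorithm gives $n/2$, while our lower bound excludes every constant.

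\end{document}
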